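# Dress's conjecture on optimal realizations fails by a polynomial factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dress conjectured in 1984 that the 1-skeleton of the tight span of a finite metric always contains a graph of minimum total length realizing the metric. We disprove this. For infinitely many $n$, there is an $n$-point metric for which every realization inside the 1-skeleton is longer than the optimum by a factor $\Omega(n^{1/3})$. The factor never exceeds $n-1$. The conjecture was known for metrics that are both two-dimensional and totally split-decomposable, and we show that neither hypothesis can be dropped. It also fails on an open set of seven-point metrics. Finally, optimal lengths of integer metrics have unbounded denominators, and optimal realizations of six-point metrics are not generically unique.

## 1. Introduction

A *realization* of a finite metric space $(X,d)$ is a finite connected graph $G$ with positive edge lengths and $X\subseteq V(G)$, whose shortest-path metric restricts to $d$. Let $|G|$ be its total length and $\operatorname{opt}(d)$ the minimum of $|G|$. Hakimi and Yau [6] introduced this problem. The minimum is attained [4, 10] and is NP-hard to compute [1, 14].

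The *tight span* $T(d)$ [4, 11] is the complex of bounded faces of
$$P(d)=\{f\in\mathbb R^X: f(x)+f(y)\ge d(x,y)\text{ for all }x,y\in X\},$$
with the metric given by the maximum norm. Identify $x\in X$ with the vertex $h_x=d(x,\cdot)$. The 1-skeleton $G_d$ of $T(d)$ is then a realization of $d$ [4]. A *subrealization* is a subgraph of $G_d$ that still realizes $d$. Let $\operatorname{sk}(d)$ be the minimum length of a subrealization.

**Conjecture** (Dress [4, (3.20)]; see [7, Conjecture 1.1] and [8]). *Some optimal realization is a subrealization. That is, $\operatorname{sk}(d)=\operatorname{opt}(d)$.*

The conjecture would turn explicit descriptions of tight spans into descriptions of where optimal networks lie. Huber, Koolen and Moulton [9] gave such a description for totally split-decomposable metrics. These are the positive combinations of weakly compatible splits [2], and they are widely used in phylogenetics.

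**Previous results.** The conjecture holds for tree metrics. Althöfer [1] showed that not *every* optimal realization lies in $G_d$. Koolen, Lesser, Moulton and Wu [13] showed that some optimal realization embeds in the whole complex $T(d)$.

The strongest positive result is due to Herrmann, Koolen, Lesser, Moulton and Wu [7]: the conjecture holds if $d$ is totally split-decomposable and $\dim T(d)\le2$. They raised the problem of removing either hypothesis. Herrmann, Moulton and Spillner [8] based a heuristic on searching $G_d$. To our knowledge, no metric with $\operatorname{sk}(d)>\operatorname{opt}(d)$ was known.

**New results.** Our main theorem shows that the conjecture is not even approximately true.

**Theorem A.** *For every $m\ge2$ there is a rational metric on $n=m^3+m^2$ points with*
$$\frac{\operatorname{sk}(d)}{\operatorname{opt}(d)}\ \ge\ \frac m7\ \ge\ \frac{n^{1/3}}9 .$$
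*Conversely, every metric on $n\ge2$ points satisfies $\operatorname{sk}(d)\le(n-1)\operatorname{opt}(d)$.*

Both proposed extensions of the theorem of [7] are false.

**Theorem B.** *The inequality $\operatorname{sk}(d)>\operatorname{opt}(d)$ holds for*

1. *a totally split-decomposable metric on 16 points, which is even circular (Kalmanson);*
2. *a metric on 7 points with two-dimensional tight span.*

For an integer metric, all edges of $G_d$ have lengths in $\frac12\mathbb Z$. The next theorem therefore refutes the conjecture even if one asks only for a length-preserving homeomorphism onto a subgraph of $G_d$, ignoring the labels. It also rules out replacing $G_d$ by any graph whose edge lengths have bounded denominators.

**Theorem C.** *For every integer $q\ge3$ there is an integer metric on $8q+8$ points with $\operatorname{opt}(d)\equiv-1/q \pmod 1$.*

Genericity does not rescue the conjecture either. The same construction shows that the generic uniqueness of optimal realizations, proved for five points in [12], fails for six.

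**Theorem D.**

1. *There is a nonempty open set of seven-point metrics with $\operatorname{sk}(d)>\operatorname{opt}(d)$.*
2. *There is a nonempty open set of six-point metrics, each having uncountably many pairwise non-isometric optimal realizations.*

## 2. Preliminaries

We regard graphs as metric spaces, with edges as intervals. Points of $X$ are called *terminals*.

Every $f\in T(d)$ satisfies $\|f-h_x\|_\infty=f(x)$ [4], and hence $|f(x)-f(y)|\le d(x,y)$. A shortest $x$–$y$ path in a subrealization is a geodesic for the maximum norm. Any two points $f,g$ on it therefore satisfy
$$f(x)+f(y)=d(x,y),\qquad \|f-g\|_\infty=|f(y)-g(y)|.\tag{1}$$

The *tight graph* $K(f)$ has vertex set $X$ and an edge $xy$, possibly a loop, whenever $f(x)+f(y)=d(x,y)$. The smallest face containing $f$ has direction space
$$\{u\in\mathbb R^X:u(x)+u(y)=0\text{ for all }xy\in K(f)\}.$$
Its dimension is the number of bipartite components of $K(f)$. This gives three standard facts.

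* **(F1)** If $f\in G_d$ and $K(f)$ is bipartite, then $K(f)$ is connected. Moreover, $f$ is interior to an edge along which every coordinate changes at unit speed.
* **(F2)** Every edge of $G_d$ is parallel to a vector in $\{0,\pm1\}^X$.
* **(F3)** At a vertex $f$, every component of $K(f)$ contains an odd cycle or a loop. So if $d$ is integral, then $f\in(\frac12\mathbb Z)^X$.

## 3. The polynomial gap

The metric below is realized by three parallel copies of a star. One copy carries many independent shortest paths at once. Inside $G_d$, fact (F1) imposes arithmetic conditions on paths that share an edge. We arrange that the conditions coming from different legs of the star are incompatible.

### 3.1. The metric

Put $N=m^2$, $C=2N+2$ and $\theta_t=N^{-t}$ for $1\le t\le m$. Let $X$ be the disjoint union of the clusters
$$X_0=\{y_1,\dots,y_N\},\qquad X_t=\{x_{t,1},\dots,x_{t,N}\}\quad(1\le t\le m).$$
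Set $z(x_{t,i})=i-\theta_t$, and assign a vector in $\mathbb R^3$ to each terminal:
$$a(y_p)=(0,\ p,\ -p),\qquad a(x)=(0,\ -z(x),\ z(x)+1)\quad(x\notin X_0).$$
All entries have absolute value at most $C/2$. Hence
$$c(v,w)=\min_{1\le r\le3}\bigl(a_r(v)+a_r(w)\bigr)$$
lies in $[-C,0]$.

Let $L>4C$ be a large integer, and put $L_0=mL$ and $L_1=\dots=L_m=L$. For distinct $v\in X_s$ and $w\in X_t$, define
$$d(v,w)=2C+c(v,w)+\begin{cases}L_s+L_t,&s\ne t,\\0,&s=t.\end{cases}$$
The term $2C+c$ takes values in $[C,2C]$, so it satisfies the triangle inequality. So does the last term. Thus $d$ is a metric.

Take three copies of the star with legs of lengths $L_0,\dots,L_m$. Join each $v\in X_t$ to the end of leg $t$ in copy $r$ by an edge of length $C+a_r(v)$. Among $v$–$w$ paths that avoid other terminals, the shortest has length $d(v,w)$. By the triangle inequality, passing through other terminals does not help. So this graph realizes $d$, and
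$$\operatorname{opt}(d)\le 6mL+5nC.\tag{2}$$

We will use the convex function $\rho(s)=\max(0,-s,s-1)$ and its increment
$$\sigma(s)=\rho(s+1)-\rho(s)=\max(-1,\min(s,1)).$$
For $x,x'\notin X_0$ we have
$$c(x,y_p)=-\rho(p-z(x)),\qquad c(x,x')=-\rho(-z(x))-z(x').\tag{3}$$

### 3.2. The skeleton along a leg

Fix $o_t\in X_t$ for $0\le t\le m$, and let
$$R_t=\{f\in T(d):3C<f(o_t)<L_t-C\}.$$
For $f\in R_t$, the inequalities $|f(v)-f(o_t)|\le d(v,o_t)\le f(v)+f(o_t)$ give
$$C<f(v)<L_t+C\quad(v\in X_t),\qquad f(v)>L_s+2C\quad(v\in X_s,\ s\ne t).\tag{4}$$
Hence the sets $R_t$ are pairwise disjoint, and every edge of $K(f)$ joins $X_t$ to its complement. By (F1), $K(f)$ is connected whenever $f\in R_t\cap G_d$.

For $1\le p<N$ put $\Delta_f(p)=f(y_p)-f(y_{p+1})$. Say that step $p$ of $f$ has *type $s$* if $\Delta_f(p)\in\{\theta_s,\theta_s-1\}$. Call it *plain* if $\Delta_f(p)=\pm1$.

**Lemma 1.** *Let $f\in R_t\cap G_d$.*

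(a) *Every step of $f$ is plain or has a type. If $t\ge1$, the only possible type is $t$.*

(b) *Suppose that $t\ge1$, $i<j$, and both $x_{t,i}y_i$ and $x_{t,j}y_j$ belong to $K(f)$. Then some step $p$ with $i\le p<j$ has type $t$.*

*Proof.* Call the terminals on the side of the bipartition containing $X_0$ *columns*, and the others *rows*. Thus the rows form $X_t$ if $t\ge1$, and $X\setminus X_0$ if $t=0$.

Give column $y_p$ the position $\pi(y_p)=p$ and the value $\varphi(y_p)=-f(y_p)$. Give any other column $x'$ the position $0$ and the value $\varphi(x')=L-L_0-z(x')-f(x')$. For a row $x$ and a column $v$, put
$$F_x(v)=\varphi(v)-\rho(\pi(v)-z(x)).$$
By (3),
$$f(x)+f(v)-d(x,v)=\bigl(f(x)-2C-L-L_0\bigr)-F_x(v).$$
Since $x$ has a neighbour in $K(f)$, its neighbours are exactly the columns maximizing $F_x$. Note also that
$$F_x(y_{p+1})-F_x(y_p)=\Delta_f(p)-\sigma(p-z(x)).\tag{5}$$

Suppose that $x$ has neighbours $v,w$ with $\pi(v)<p<\pi(w)$. We claim that $y_p$ is also a neighbour. Choose a row $x'$ adjacent to $y_p$. If $z(x')\ge z(x)$, then $F_{x'}-F_x$ is a nondecreasing function of position, by convexity of $\rho$. Therefore
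$$F_x(y_p)-F_x(w)\ge F_{x'}(y_p)-F_{x'}(w)\ge0.$$
If $z(x')\le z(x)$, use $v$ in place of $w$. This proves the claim.

Now fix $1\le p<N$. By connectivity, some row $x$ has one neighbour at a position at most $p$ and another at a position at least $p+1$. By the claim, $x$ is adjacent to both $y_p$ and $y_{p+1}$. Equation (5) gives $\Delta_f(p)=\sigma(p-z(x))$, which proves (a).

For (b), equation (5) gives
$$\Delta_f(i)\le\theta_t<1,\qquad \Delta_f(j-1)\ge\theta_t-1>-1.$$
If all steps $i,\dots,j-1$ were plain, the first would be $-1$ and the last $+1$. So $\Delta_f(p)-\Delta_f(p-1)=2$ for some $p$. But for a row $x$ adjacent to $y_p$, equation (5) gives
$$\Delta_f(p)-\Delta_f(p-1)\le\sigma(p-z(x))-\sigma(p-1-z(x))\le1,$$
a contradiction. ∎

### 3.3. The lower bound in Theorem A

Let $H$ be any subrealization. For each $t$, let $W_t$ be a set of minimum cardinality among the level sets
$$\{f\in H:f(o_t)=r\},\qquad 3C<r<L_t-C.$$
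Put $w_t=|W_t|$ and $w=w_1+\dots+w_m$. By (F1), the length of $H\cap R_t$ is the integral of the cardinalities of these level sets. Hence
$$|H|\ge(L-4C)(mw_0+w).\tag{6}$$

For each $t\ge1$ and each $i$, choose a shortest path in $H$ from $x_{t,i}$ to $y_i$. By continuity, it contains points $f_{t,i}\in W_t$ and $g_{t,i}\in W_0$. Call $(t,i)$ *repeated* if
$$(f_{t,i},g_{t,i})=(f_{t,j},g_{t,j})\quad\text{for some }j>i.$$
For each $t$, at most $w_tw_0$ indices are not repeated. So there are at least $mN-ww_0$ repeated pairs.

**Claim.** *For a repeated pair $(t,i)$, the data $(g_{t,i},i)$ determine $t$.*

Take $j>i$ as in the definition, and write $f=f_{t,i}$ and $g=g_{t,i}$. By (4), $f>g$ on $X_0$. Applying (1) to both paths gives
$$f(y_i)-g(y_i)=\|f-g\|_\infty=f(y_j)-g(y_j).$$
Thus $\sum_{i\le p<j}\Delta_f(p)=\sum_{i\le p<j}\Delta_g(p)$.

In this range of steps, let $k$ count the steps of $f$ of type $t$, and let $k_s$ count the steps of $g$ of type $s$. By Lemma 1, we have $k\ge1$ and
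$$kN^{-t}\equiv\sum_{s=1}^m k_sN^{-s}\pmod1.$$
All the counts are at most $N-1$. Uniqueness of finite base-$N$ expansions gives $k_t=k$, and $k_s=0$ for $s\ne t$. So $t$ is the type of the first non-plain step $p\ge i$ of $g$. This proves the claim.

There are therefore at most $w_0N$ repeated pairs. It follows that $w_0(N+w)\ge mN$, and so
$$mw_0+w\ \ge\ 2\sqrt{mw_0(N+w)}-N\ \ge\ 2m\sqrt N-N=m^2.$$
Together with (2) and (6), this gives
$$\frac{\operatorname{sk}(d)}{\operatorname{opt}(d)}\ge\frac{(L-4C)m^2}{6mL+5nC}.$$
The right side tends to $m/6$ as $L\to\infty$, so it exceeds $m/7$ for large $L$. Finally, $n\le2m^3$ gives $m/7\ge n^{1/3}/9$. ∎

### 3.4. The upper bound in Theorem A

Let $d$ now be arbitrary. As in [8], we use simplex paths in $P(d)$.

Let $G$ be an optimal realization and fix $x\in X$. Let $S\subseteq G$ be a shortest-path tree rooted at $x$ that contains $X$ and has only terminals as leaves. For a vertex $v$ of $S$, let $Y_v$ be the set of terminals in its subtree, $k_v$ its number of children, and $r_v=d_G(x,v)$. Define
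$$\Phi_v=\{f\in P(d):f(x)+f(y)=d(x,y)\text{ for all }y\in Y_v\},\qquad M_v=\max_{f\in\Phi_v}f(x).$$
The face $\Phi_v$ contains $d_G(v,\cdot)$, so $r_v\le M_v<\infty$. If $v$ is a terminal, then $M_v=r_v$.

We choose vertices $f_v$ of $\Phi_v$ attaining $M_v$, starting with $f_x=h_x$. If $v'$ is a child of $v$, then $\Phi_v\subseteq\Phi_{v'}$. Starting at $f_v$, follow edges of $\Phi_{v'}$ that increase $f(x)$ until a maximizing vertex $f_{v'}$ is reached. These edges are bounded, because $f(x)$ is bounded on the face. By (F2), their total length is $M_{v'}-M_v$.

For a terminal $y$ we have $f_y(y)=0$, so $f_y=h_y$. The chosen edges thus contain an $h_x$–$h_y$ path of length $d(x,y)$. Their total length is at most
$$\sum_v(1-k_v)M_v\le\sum_v(1-k_v)r_v=|S|\le\operatorname{opt}(d).$$
The first inequality holds because $M_v=r_v$ at leaves and $1-k_v\le0$ elsewhere. The union of these subgraphs over $n-1$ choices of $x$ is a subrealization. ∎

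## 4. A totally split-decomposable counterexample

We prove Theorem B(1). Let $\delta_S(x,y)$ be $1$ if the split $S$ separates $x$ from $y$, and $0$ otherwise. A metric $d=\sum_{S\in\mathcal S}\alpha_S\delta_S$, with all $\alpha_S>0$, is *circular* if each split in $\mathcal S$ cuts a fixed cyclic order on $X$ into two arcs.

Four cyclically ordered points have only two such splits into pairs, and six have only three such splits into triples. So $\mathcal S$ is weakly compatible and has no octahedral subsystem. For such systems, the natural map from the Buneman complex to $T(d)$ is an isomorphism of cell complexes ([5, Theorem 3.1]; see [9] for all weakly compatible systems). We need only the following consequence.

* **(F4)** $G_d$ is a subgraph of the hypercube whose vertices choose one side of each $S\in\mathcal S$. An edge changing the side of $S$ has length $\alpha_S$, and $h_x$ chooses the sides containing $x$.

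**The metric.** Each terminal is a pair $(i,u)$, where $i$ is a vertex of the hexagon $C_6$ and $u\in\{0,\dots,5\}^3$. We write $u$ as a three-digit word. The sixteen terminals are:

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $u$ | 435, 324, 213, 102 | 001, 011 | 020, 120 | 130, 241, 341, 452 | 453, 553 | 544, 545 |

For $M>4320$, put
$$d((i,u),(j,v))=M\,d_{C_6}(i,j)+\|u-v\|_1.$$
This is the sum of the three splits that halve the hexagon, each with weight $M$, and the threshold splits $\{u_k\le r\}\,|\,\{u_k>r\}$, each with weight $1$. Read the terminals cyclically in the order listed. Each coordinate rises once and falls once, so $d$ is circular.

**Subrealizations have length at least $18M$.** Match coordinates $1,2,3$ with the hexagon splits
$$612\,|\,345,\qquad 234\,|\,561,\qquad 123\,|\,456,$$
respectively. The table shows that each coordinate takes all six values on both sides of its matched split.

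Fix a coordinate and its split $S$. For each of the six values, choose two terminals with that value on opposite sides of $S$. Join them by a shortest path in the given subrealization. By (F4), this path changes only splits that separate its ends. It therefore changes no threshold split of the fixed coordinate, so the six paths are pairwise disjoint. Each contains an edge changing $S$, of length at least $M$. The three splits together give 18 distinct such edges.

**A shorter realization.** Form a graph $J$ from $C_6$ by adding a vertex $p$ adjacent to $1,3,5$, a vertex $q$ adjacent to $2,4,6$, and the edge $pq$. Since $J$ is bipartite and adds no chord to the hexagon, it contains $C_6$ isometrically.

Replace each of the eight vertices of $J$ by a copy of the unit grid on $\{0,\dots,5\}^3$, which has 540 edges. For each label $u$ of an edge $ij$ below, join the point $u$ of grid $i$ to the point $u$ of grid $j$ by an edge of length $M$.

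| Edge | Labels | Edge | Labels |
|---|---|---|---|
| $12$ | 001, 211 | $16$ | 545, 344 |
| $23$ | 011 | $65$ | 544 |
| $34$ | 120 | $54$ | 453 |
| $3p$ | 122 | $5p$ | 433 |
| $2q$ | 211 | $6q$ | 344 |
| $1p$ | 122, 433 | $4q$ | 231, 342 |
| $pq$ | 232 | | |

This graph has length $17M+4320<18M$. It is a subgraph of the Cartesian product of the grid with $J$ scaled by $M$, so its terminal distances are at least $d$.

Equality holds within each grid. For terminals in different grids, it suffices to give a shortest route in $J$ and labels along it such that the sequence "start, labels, end" is monotone in each coordinate. The following table does this.

| Route | Start | Labels | End |
|---|---|---|---|
| $12$ | any | 001 | 001 |
| $12$ | 102 | 001 | 011 |
| $12$ | not 102 | 211 | 011 |
| $23$ | any | 011 | any |
| $34$ | any | 120 | any |
| $1p3$ | any | 122, 122 | any |
| $234$ | any | 011, 120 | 130 |
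| $2q4$ | any | 211, 231 | not 130 |
| $2q45$ | any | 211, 231, 453 | any |
| $2q6$ | any | 211, 344 | any |
| $3p5$ | any | 122, 433 | any |
| $1p34$ | not 435 | 122, 122, 120 | 130 |
| $1pq4$ | 435 | 433, 232, 231 | 130 |
| $1p54$ | not 102 | 433, 433, 453 | 452 |
| $1pq4$ | 102 | 122, 232, 342 | 452 |
| $12q4$ | 102, 213 | 211, 211, 231 | 241, 341 |
| $16q4$ | 324, 435 | 344, 344, 342 | 241, 341 |

The remaining six pairs of grids follow from the first nine rows by the symmetry
$$2\leftrightarrow6,\qquad3\leftrightarrow5,\qquad(u_1,u_2,u_3)\mapsto(5-u_1,\,5-u_3,\,5-u_2).$$
This symmetry preserves the terminals and all labelled edges except $pq$, which those rows do not use. Hence $\operatorname{opt}(d)<18M\le\operatorname{sk}(d)$. ∎

## 5. A two-dimensional counterexample

### 5.1. Overlaps of shortest paths

The remaining proofs need lower bounds for arbitrary realizations. In a given realization, fix shortest paths $P_{xy}$ so that any two have connected or empty intersection. This is achieved by breaking ties with a small generic perturbation of the edge lengths.

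Following [3], say that the pairs $xy$ and $uv$ *repel* if
$$d(x,y)+d(u,v)<\max\{d(x,u)+d(y,v),\ d(x,v)+d(y,u)\}.$$
Their paths are then disjoint, since switching at a common point would contradict this inequality. Disjointness arguments of this kind are classical; see [1, 10].

Let $\tau_v(u,w)$ be the length of the common initial segment of $P_{vu}$ and $P_{vw}$. Suppose that $v_0,\dots,v_k$ are distinct terminals, and that $P_{v_{i-1}v_i}$ is disjoint from $P_{v_{i+1}v_{i+2}}$ for $1\le i\le k-2$. Concatenating the paths and cancelling their overlaps gives
$$2\sum_{i=1}^{k-1}\tau_{v_i}(v_{i-1},v_{i+1})\le\sum_{i=1}^k d(v_{i-1},v_i)-d(v_0,v_k).\tag{7}$$
In particular, $\tau_v(u,w)$ is at most the Gromov product
$$(u|w)_v=\tfrac12\bigl(d(u,v)+d(v,w)-d(u,w)\bigr).$$

### 5.2. Proof of Theorem B(2)

Consider the following metric.

| | $B$ | $C$ | $D$ | $E$ | $F$ | $O$ |
|---|---|---|---|---|---|---|
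| $A$ | 3 | 4 | 8 | 5 | 4 | 2 |
| $B$ | | 1 | 5 | 6 | 7 | 5 |
| $C$ | | | 4 | 7 | 8 | 6 |
| $D$ | | | | 3 | 4 | 6 |
| $E$ | | | | | 1 | 5 |
| $F$ | | | | | | 6 |

Let $Y$ consist of three rays glued at their origins, and write $r_i$ for the point at distance $r$ along ray $i$. The metric embeds in $\mathbb R\times Y$, with the maximum metric, by
$$A=(-4,0),\quad B=(-1,3_1),\quad C=(0,4_1),\quad D=(4,0),$$
$$E=(1,3_2),\quad F=(0,4_2),\quad O=(-2,2_3).$$
This product of trees is an injective metric space, so it contains an isometric copy of $T(d)$ [4, 11]. Hence $\dim T(d)\le2$. Equality holds because $A,C,D,F$ do not embed in a tree.

Take the cycle $ABCDEF$ and the edge $AO$, with lengths from the table. Add a new vertex with three edges of length 2. They go to $O$, to the point of $AB$ at distance 1 from $B$, and to the point of $DE$ at distance 1 from $E$. Comparison with the table shows that this graph realizes $d$. Its length is 24.

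Suppose that a subrealization $H$ has $|H|\le24$. Among the pairs $AB,BC,CD,DE,EF,FA,AO$, disjoint pairs repel and adjacent pairs have Gromov product zero. So the union $U$ of their paths has length 18. Let $Q=P_{BE}$ and $R=P_{OD}$, directed as written.

* The pair $BE$ repels $CD,FA,AO$, and $(C|E)_B=(B|F)_E=0$. Put $\alpha=\tau_B(A,E)$ and $\beta=\tau_E(B,D)$. By (7), $\alpha+\beta\le2$. Thus $|Q\setminus U|=6-\alpha-\beta\ge4$.
* The pair $OD$ repels $AB,BC,EF,FA$. Also $(A|D)_O=0$ and $(O|C)_D=(O|E)_D=2$. The path $R$ overlaps at most one of $P_{CD},P_{DE}$ in positive length. Thus $|R\setminus U|\ge4$.
* Let $\ell=|Q\cap R|$. If the paths traverse their intersection in the same direction, then $12-2\ell\ge d(B,O)+d(E,D)=8$. Otherwise $12-2\ell\ge d(B,D)+d(E,O)=10$.

It follows that $|H|\ge18+4+4-2=24$, so equality holds throughout. In particular, $\alpha+\beta=2$ and the last two units of $R$ lie in $U$. The segment $Q\cap R$ has length 2, is traversed in the same direction by both paths, and shares no length with $U$.

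Let $r$ be the last point of $Q\cap R$, at distance $s$ from $E$ and $s'$ from $D$. Then $s'\ge2$. The distances $d(B,O)=d(O,E)=5$ give
$$(4-s)+(4-s')\ge5,\qquad (6-s')+s\ge5.$$
Hence $s'=2$ and $s=1$. So $r$ lies on $P_{CD}$ or $P_{DE}$, and it must be the latter because $Q$ avoids $P_{CD}$. The segment of $Q$ just before $r$ lies outside $U$. Therefore $\beta=1$ and $\alpha=1$.

The paths $P_{BA}$ and $P_{BE}$ thus separate at a vertex $f$ of $G_d$ with $f(B)=1$ and $f(A)=2$. The inequalities defining $P(d)$ give
$$f(C)\ge2,\quad f(D)\ge6,\quad f(E)\ge5,\quad f(F)\ge6,\quad f(O)\ge4.$$
So no pair within $\{B,C,D\}$ or within $\{A,E,F,O\}$ is tight. Then $K(f)$ is bipartite, contradicting (F1). ∎

## 6. Denominators and generic metrics

### 6.1. Foldings

Let $\Gamma$ be a connected triangle-free graph on $X$ in which any two disjoint edges repel. Give each edge $uv$ the length $d(u,v)$. In any realization, let $U$ be the union of the paths $P_e$ for $e\in E(\Gamma)$.

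The edges whose paths contain a given point meet pairwise, so they have a common endpoint. Hence $U$ is obtained from $\Gamma$ by gluing initial segments of length $\tau_v(u,w)$ of adjacent edges $vu,vw$. The glued parts at the two ends of an edge are disjoint. We call any graph obtained in this way a *folding* of $\Gamma$.

For $r>0$, declare distinct neighbours $u,w$ of $v$ equivalent if $\tau_v(u,w)\ge r$. Let $c_v(r)$ be the number of classes. Then
$$|U|=|\Gamma|-\sum_v s_v,\qquad s_v=\int_0^\infty(\deg v-c_v(r))\,dr.\tag{8}$$
At a vertex of degree 2, the saving $s_v$ is the single overlap. At a vertex of degree 3, it is the largest overlap plus the smallest.

A path between terminals in a folding follows a trail in $\Gamma$. Its length is that of the trail, minus twice the sum of the overlaps at the turns.

### 6.2. Proof of Theorem C

Let $k=2q+2$. Start with a cycle on $\mathbb Z/k$ whose edges, called *long*, have length 2. For each $i$ and each $j\in\{2,3\}$, add a path of $j$ unit edges from $i$ to $i+j$ through new vertices. The resulting graph $\Gamma$ is triangle-free, has $4k$ vertices and has length $7k$. Let $d$ be its path metric on all its vertices. Then
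$$d(i,i+1)=2,\qquad d(i,i+j)=j\quad(2\le j\le q+1).$$

If $st$ is long and $d(u,s)=1$, then $d(u,t)=3$. Hence $d(u,s)+d(u,t)\ge4$ for every $u\notin\{s,t\}$. It follows that a long edge repels every unit edge disjoint from it.

Two disjoint unit edges repel, since otherwise all four cross distances would be 1, giving a triangle. The long edges $\{0,1\}$ and $\{j,j+1\}$ repel as well: use $d(0,3)+d(1,2)=5$ when $j=2$, and $d(0,j)+d(1,j+1)=2j$ when $3\le j\le q+1$. So (8) applies.

Two adjacent edges have Gromov product zero unless both are long. The only savings are therefore the overlaps $\tau_i=\tau_i(i-1,i+1)$. Applying (7) to $i,\dots,i+q+1$ gives
$$\tau_{i+1}+\dots+\tau_{i+q}\le(q+1)/2.$$
Summing over $i$, we obtain $\sum_i\tau_i\le(q+1)^2/q$.

The folding with every $\tau_i=(q+1)/(2q)$ attains this bound. In it, the route along $j$ consecutive long edges has length
$$2j-(j-1)\frac{q+1}{q}=j+\frac{q+1-j}{q}.$$
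This is increasing in $j$, equals 2 for $j=1$, and is at least $j$ for $j\le q+1$. So the folding creates no shortcut between terminals, and it realizes $d$. Hence
$$\operatorname{opt}(d)=14(q+1)-\frac{(q+1)^2}{q}\equiv-\frac1q\pmod1 .$$
By (F3), no subgraph of $G_d$ has this length. ∎

### 6.3. Proof of Theorem D

Let $\Gamma$ be the complete bipartite graph with sides $\{0,2,4,y\}$ and $\{1,3,z\}$, with the edges $03$ and $14$ removed. Let $d^*=100\,d_0-2\gamma$, where $d_0$ is the unweighted distance in $\Gamma$. Here $\gamma$ vanishes on edges and has the following values on the other pairs.

| Pair | $02$ | $24$ | $04$ | $0y$ | $2y$ | $4y$ | $13$ | $1z$ | $3z$ | $03$ | $14$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\gamma$ | 10 | 9 | 1 | 2 | 3 | 4 | 10 | 2 | 1 | 16 | 17 |

All triangle inequalities for $d^*$ are strict. Let $d$ be any metric within $1/100$ of $d^*$ on every pair. Write $\approx$ for equality up to $1/10$.

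Disjoint edges of $\Gamma$ repel, as one sees by pairing their ends on the same side. Every two-edge path $uvw$ satisfies $(u|w)_v\approx\gamma(uw)$. Put
$$a=\tfrac12\bigl(d(0,1)+d(1,2)+d(2,3)-d(0,3)\bigr)\approx16,$$
$$b=\tfrac12\bigl(d(1,2)+d(2,3)+d(3,4)-d(1,4)\bigr)\approx17.$$
Set $\eta=b-(2|4)_3\approx8$ and $\xi=a-\eta\approx8$. Define a folding as follows.

| $v$ | Special overlaps | All other overlaps at $v$ |
|---|---|---|
| $0$ | none | $(1\vert z)_0$ |
| $1$ | $\tau_1(0,2)=\xi$ | $(0\vert y)_1$ |
| $2$ | $\tau_2(1,3)=\eta$ | $(3\vert z)_2$ |
| $3$ | $\tau_3(2,4)=(2\vert 4)_3$ | $(2\vert y)_3$ |
| $4$ | none | $(3\vert z)_4$ |
| $y$ | $\tau_y(1,3)=(1\vert 3)_y$ | $(3\vert z)_y$ |
| $z$ | $\tau_z(0,2)=(0\vert 2)_z,\ \ \tau_z(4,y)=(4\vert y)_z$ | $(0\vert 4)_z$ |

The last column is always the smallest Gromov product of two neighbours of $v$.

**The folding realizes $d$.** Every edge keeps an unglued part of length more than 79. A trail with more than the minimum number $j\le3$ of edges has at least $j+2$ edges, and so is too long.

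Two-edge paths give no shortcut, since no overlap exceeds its Gromov product. Each of the nine pairs with $d_0=2$ occurs in a Gromov product in the table, so its distance is attained.

The paths $0123$ and $1234$ have the correct lengths by the choice of $\xi$ and $\eta$. Every other three-edge path from $0$ to $3$, or from $1$ to $4$, has overlap sum less than 15. It is therefore too long.

**The folding is optimal.** We show that it maximizes the total saving in (8). At $0,3,4,y$, each saving is as large as the Gromov products allow.

At $z$, any realization has at least two classes when $r>(0|4)_z$. It has at least three when $r>(4|y)_z$, since then only $02$ and $24$ can be equivalent pairs, and not both. It has four when $r>(0|2)_z$. Our folding attains these bounds.

At $1$ and $2$, the smallest overlaps are at most those in the table. The two largest overlaps sum to at most $a$. This follows from (7) if they are $\tau_1(0,2)$ and $\tau_2(1,3)$, and otherwise their sum is less than 14. Our folding attains these bounds too.

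**Part (1).** Suppose that a subrealization $H$ is optimal. Then $H=U$, and equality in the preceding bounds gives
$$\tau_1(0,2)+\tau_2(1,3)=a,\qquad\tau_3(2,4)=(2|4)_3.$$
A shortest $1$–$4$ path in $H$ follows a three-edge path of $\Gamma$ with overlap sum $\approx17$. Along each of $1y34$, $12z4$, $10z4$ and $1yz4$, the Gromov products sum to less than 15. So the path is $1234$. This forces $\tau_2(1,3)=\eta$ and $\tau_1(0,2)=\xi$.

Thus $P_{10}$ and $P_{12}$ separate at a vertex $f$ of $G_d$ with $f(1)\approx8$ and $f(0),f(2)\approx92$. The inequalities for the pairs $0y,03,1z,14$ give
$$f(y)>103,\qquad f(3)>175,\qquad f(z)>187,\qquad f(4)>257.$$
So no pair within $\{1,3,y\}$ or within $\{0,2,4,z\}$ is tight. This contradicts (F1).

**Part (2).** Delete the terminal $4$, and let $d$ be within $1/100$ of the restriction of $d^*$. In the table, delete row $4$ and the special overlaps involving $4$, and replace the last entry of row $z$ by $(0|y)_z$. Choose any $\xi\in[7,9]$ and put $\eta=a-\xi$.

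The six pairs with $d_0=2$ still occur in the table, and $0123$ still has the correct length. The same checks show that the folding realizes $d$ and is optimal, with $z$ now treated as a vertex of degree 3. The edge between the two branch points near $1$ has length $\xi-(0|y)_1$, which ranges over an interval. Each graph has only finitely many edges, so uncountably many isometry types occur. ∎

## 7. Remaining questions

Theorem A places the worst ratio $\operatorname{sk}/\operatorname{opt}$ between $\Omega(n^{1/3})$ and $n-1$, and we do not know the correct exponent. We also do not know whether the ratio is bounded on totally split-decomposable metrics, or whether a counterexample with fewer than seven points exists.
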